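\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\Mob}{\textup{M\"ob}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nW}[1]{\|#1\,|\,W^{s,p}\|}
\newcommand{\nL}[1]{\|#1\,|\,L^{p}\|}

\title[The Cayley transform on Sobolev spaces]{The Cayley transform on fractional Sobolev spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boucher and \v{S}pakula that the Cayley transform of a bounded Ahlfors regular space induces isomorphisms of fractional Sobolev spaces, uniformly in the pole. The proof uses only Minkowski's inequality, truncation, and integrals of powers of the distance. Uniform boundedness of the boundary representations follows.

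The argument gives the bound $C(1+|t|)^s$ at the parameter $s+it$. We show that this is optimal, which corrects the independence of $t$ asserted in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Landscape}

A spherical principal series representation of a rank one Lie group has a compact and a noncompact model, and the Cayley transform passes from one to the other. Astengo, Cowling and Di Blasio \cite{ACD04} proved that it identifies the Sobolev spaces of the two models, and deduced that the representations are uniformly bounded. Boucher and \v{S}pakula \cite{BS23} found a version of this for metric spaces, built on Mineyev's conformal structures \cite{Min07}. It produces uniformly bounded boundary representations of every non-elementary hyperbolic group. One motivation is Shalom's conjecture on uniformly Lipschitz affine actions of these groups; see \cite{GZ26} for recent progress by other methods. A different deformation of metric measure spaces, designed to preserve fractional energies, is studied in \cite{BBKRT}.

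The only proof of the metric theorem that we know of is the original one. It first establishes a fractional Sobolev inequality with values in a Lorentz space, by adapting the level set argument of \cite[Section 6]{DPV12}. This inequality is needed both on the space and on its Cayley transform, so the latter has to be metrised and known to be Ahlfors regular. Two multipliers, one for each direction, are then estimated in weak Lebesgue spaces, each on three regions. H\"older's inequality for Lorentz spaces combines the pieces \cite[Sections 3--7]{BS23}. The sequel \cite{BS24} follows the same scheme at $s=0$, with Orlicz spaces.

The purpose of this paper is to replace these steps by one direct comparison of the two norms, which gives both directions at once.

\subsection{Results}

Throughout, $(Z,d,\nu)$ is a bounded Ahlfors $D$-regular metric measure space. That is, $(Z,d)$ is complete, bounded and has no isolated points, and $\nu$ is a Borel measure such that, for some $c\geq1$ and all $\xi\in Z$,
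\[
\nu(B(\xi,R))\leq cR^D\quad(R>0),\qquad
\nu(B(\xi,R))\geq c^{-1}R^D\quad(0<R\leq\diam Z).
\]
We fix $s\in(0,1)$ and $p\in[1,\infty)$ with $sp<D$. For measurable $\phi:Z\to\mathbb{C}$ put
\[
[\phi]^p=\iint_{Z\times Z}\frac{|\phi(\xi)-\phi(\eta)|^p}{d^{D+sp}(\xi,\eta)}\dd\nu(\xi)\dd\nu(\eta),
\qquad \nW{\phi}^p=\nL{\phi}^p+[\phi]^p.
\]
The functions of finite norm form the Banach space $W^{s,p}(Z)$. The \emph{Cayley transform} with pole $a\in Z$ is given by
\[
Z_a=Z\setminus\{a\},\qquad
d_a(\xi,\eta)=\frac{d(\xi,\eta)}{d(a,\xi)d(a,\eta)},\qquad
\mathrm{d}\nu_a=d^{-2D}(a,\cdot)\dd\nu .
\]
Let $[\cdot]_a$ be the seminorm $[\cdot]$ formed with $(Z_a,d_a,\nu_a)$. Completing the compactly supported measurable functions on $Z_a$ of finite seminorm gives the homogeneous space $\dot W^{s,p}(Z_a)$.

\begin{thm}[{cf.~\cite[Theorem 1]{BS23}}]\label{thm:Cayley}
For every $a\in Z$ and $t\in\mathbb{R}$, the map
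\[
\Omega_{s+it,p}(a):W^{s,p}(Z)\to\dot W^{s,p}(Z_a),\qquad
\phi\mapsto d^{\frac{2D}{p}-2s-2it}(a,\cdot)\,\phi|_{Z_a},
\]
is an isomorphism. Its inverse is multiplication by $d^{-\frac{2D}{p}+2s+2it}(a,\cdot)$, and
\[
\|\Omega_{s+it,p}(a)^{\pm1}\|\leq C(1+|t|)^s,
\]
where $C$ depends only on $c$, $D$, $\diam Z$, $s$ and $p$.
\end{thm}

Let $\Mob(Z)$ be the group of homeomorphisms of $Z$ that preserve cross-ratios, and let $|g'|$ be the metric derivative of $g\in\Mob(Z)$; see Section \ref{sect:representations}.

\begin{thm}[{cf.~\cite[Theorem 2]{BS23}}]\label{thm:reps}
Suppose that $\nu$ is the Hausdorff $D$-measure. For every $t\in\mathbb{R}$, the formula
\[
\pi^{(p)}_{s+it}(g)\phi=|(g^{-1})'|^{\frac Dp-s-it}\cdot(\phi\circ g^{-1})
\]
defines a representation of $\Mob(Z)$ on $W^{s,p}(Z)$, and
$\sup_g\|\pi^{(p)}_{s+it}(g)\|\leq C(1+|t|)^s$ with $C$ independent of $t$.\footnote{Boundedness of $Z$ is implicit in \cite[Theorem 2]{BS23}, which is deduced from the bounded case. It is needed: on $\mathbb{R}^D$, dilation by $\lambda$ multiplies the $L^p$-norm by $\lambda^s$.}
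\end{thm}

These statements depart from those of \cite{BS23} in one respect. There the bounds are asserted to be independent of $t$ as well, although the constants in \cite[Propositions 6.4 and 6.6]{BS23} depend on $t$. We do not prove that assertion, because it is false. The bounds above are the best that hold in this generality:

\begin{thm}\label{thm:sharp}
If $Z$ is geodesic, for instance a Euclidean cube, then for all $a\in Z$ and $t\in\mathbb{R}$
\[
\|\Omega_{s+it,p}(a)\|\asymp\|\Omega_{s+it,p}(a)^{-1}\|\asymp(1+|t|)^s .
\]
For $Z=[0,1]$ with Lebesgue measure, also $\sup_g\|\pi^{(p)}_{s+it}(g)\|\asymp(1+|t|)^s$.
\end{thm}

Growth of the same type occurs in the estimates for $\mathrm{SL}(2,\mathbb{R})$ in \cite{ACD17}. Independence of $t$ does hold for ultrametric spaces; see Remark \ref{rem:ultra}.

\subsection{Organisation}

Section \ref{sect:outline} describes the idea and its sources. Section \ref{sect:preliminaries} records two standard facts. The main estimate is in Section \ref{sect:control}. Sections \ref{sect:Cayley}, \ref{sect:representations} and \ref{sect:sharp} prove Theorems \ref{thm:Cayley}, \ref{thm:reps} and \ref{thm:sharp} respectively.

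\section{Outline of the proof}\label{sect:outline}

Take $t=0$, and write $r=d(a,\cdot)$, $\theta=r(\xi)/r(\eta)$ and $\sigma=D/p-s>0$. The seminorms of $\phi$ and of its Cayley transform are the $L^p$-norms, for one and the same measure on pairs $(\xi,\eta)$, of
\[
F=\phi(\xi)-\phi(\eta)\qquad\text{and}\qquad
G=\theta^{\sigma}\phi(\xi)-\theta^{-\sigma}\phi(\eta).
\]
On the set $\{\theta<\eps\}$, Tonelli's theorem expresses the sizes of these four terms through $H=\nL{r^{-s}\phi}$. The two terms of $F$ have sizes $\eps^sH$ and $\eps^{D/p}H$, up to an error $\nL{\phi}$. The terms of $G$ have the same sizes in the opposite order. As $s<D/p$, neither difference can cancel when $\eps$ is small, so this set contributes a quantity comparable to $H$ to both norms. Where $\theta$ is comparable to $1$, the difference $G-F$ is controlled by $H$. This proves that the norms are equivalent.

The formula for $G$, the mean value estimate for $\theta$ near $1$, and the passage to representations come from \cite[Sections 6--8]{BS23}. The control of $H$ by a Sobolev norm is a fractional Hardy inequality, which is classical on $\mathbb{R}^n$; see e.g.~\cite{MS02}. Proving such inequalities by comparing well separated scales and absorbing the smaller term is a known device, used by Dyda \cite{Dyd04} and, in metric spaces, by Dyda and V\"ah\"akangas \cite{DV14}. What we add is the observation that one such computation on $Z$ estimates both norms from both sides on $\{\theta<\eps\}$, so that the geometry of $Z_a$ never enters. The proof of Theorem \ref{thm:Cayley} does not quote any of these results.

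\section{Preliminaries}\label{sect:preliminaries}

\subsection{Notation}

The relation $A\prec B$ means $A\leq CB$, where $C$ depends only on $c$, $D$, $\diam Z$, $s$, $p$ and any parameter shown as a subscript. We write $A\asymp B$ if $A\prec B\prec A$. Ahlfors regularity implies that points are $\nu$-null and that $Z$ is compact. We therefore identify functions on $Z$ and on $Z_a$, and compact support in $Z_a$ means vanishing near $a$.

\subsection{Powers of the distance}

\begin{lem}\label{lem:powers}
Let $\alpha,R>0$, $\xi\in Z$ and $\rho=d(\xi,\cdot)$. Then
\begin{gather}
\int_{\{\rho<R\}}\rho^{\alpha-D}\dd\nu\prec_\alpha R^{\alpha},
\quad\text{with $\asymp_\alpha$ if $R\leq\diam Z$},\label{eq:in}\\
\int_{\{\rho>R\}}\rho^{-\alpha-D}\dd\nu\prec_\alpha R^{-\alpha}
\prec_\alpha 1+\int_{\{\rho>R\}}\rho^{-\alpha-D}\dd\nu.\label{eq:out}
\end{gather}
\end{lem}

\begin{proof}
Put $K=(2c^2)^{1/D}$. The annulus $A(u)=\{u/K\leq\rho<u\}$ has measure at most $cu^D$, and at least $u^D/(2c)$ if $u\leq\diam Z$. To bound the integrals from above, sum the geometric series given by $A(K^{-j}R)$, $j\geq0$, and by $A(K^jR)$, $j\geq1$, respectively. To bound them from below, keep only $A(R)$ and $A(2KR)$, respectively. In the remaining case $2KR>\diam Z$ of \eqref{eq:out}, we have $R^{-\alpha}\prec_\alpha1$.
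\end{proof}

\subsection{Truncation}

Let $P_\lambda$ be the nearest point projection of $\mathbb{C}$ onto the closed disc of radius $\lambda$ about $0$, and write $P_\lambda f=P_\lambda\circ f$. Suppose that $[f]<\infty$. Since $P_\lambda$ is $1$-Lipschitz, we have $[P_\lambda f]\leq[f]$, and dominated convergence gives
\begin{equation}\label{eq:trunc}
\lim_{\lambda\to\infty}[f-P_\lambda f]=0,\qquad\lim_{\lambda\to0}[P_\lambda f]=0.
\end{equation}
The same holds with $[\cdot]_a$ or $\nW{\cdot}$ in place of $[\cdot]$.

\section{Geometric control}\label{sect:control}

Fix $a\in Z$ and $t\in\mathbb{R}$, and put
\[
r=d(a,\cdot),\qquad\sigma=\tfrac Dp-s>0,\qquad w=\sigma-it,\qquad T=1+|t|.
\]
For a measurable function $\phi$, let
\[
\Omega\phi=\Omega_{s+it,p}(a)\phi=r^{2w}\phi,\qquad H_a(\phi)=\nL{r^{-s}\phi}.
\]

\begin{prop}\label{prop:main}
Let $\phi$ be bounded and measurable. Then, with infinite values allowed,
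\begin{align}
H_a(\phi)&\prec\nW{\phi}, & [\Omega\phi]_a&\prec\nW{\phi}+T^sH_a(\phi),\label{eq:forward}\\
H_a(\phi)&\prec[\Omega\phi]_a, & \nW{\phi}&\prec[\Omega\phi]_a+T^sH_a(\phi).\label{eq:backward}
\end{align}
\end{prop}

\begin{proof}
The number $H=H_a(\phi)$ is finite by \eqref{eq:in}, because $sp<D$. On $Z_a\times Z_a$ define $\theta=r(\xi)/r(\eta)$ and
\[
\mathrm{d}\mu=\frac{\mathrm{d}\nu(\xi)\dd\nu(\eta)}{d^{D+sp}(\xi,\eta)},\qquad
F=\phi(\xi)-\phi(\eta),\qquad G=\theta^{w}\phi(\xi)-\theta^{-w}\phi(\eta).
\]
We have
\[
\Omega\phi(\xi)-\Omega\phi(\eta)=(r(\xi)r(\eta))^{w}G,\qquad
\frac{\mathrm{d}\nu_a(\xi)\dd\nu_a(\eta)}{d_a^{D+sp}(\xi,\eta)}=(r(\xi)r(\eta))^{-\sigma p}\dd\mu.
\]
Hence $[\phi]$ and $[\Omega\phi]_a$ are the norms of $F$ and $G$ in $L^p(\mu)$. Write $\|\cdot\|_S$ for the norm of $L^p(S,\mu)$, and for $\eps\in(0,\frac12]$ let
\[
E=\{\theta<\eps\},\qquad N=\{\eps\leq\theta\leq\eps^{-1}\}.
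\]
The flip $(\xi,\eta)\mapsto(\eta,\xi)$ preserves $\mu$, $|F|$ and $|G|$, and maps $E$ onto the complement of $E\cup N$. So it suffices to consider $E$ and $N$.

\smallskip
\emph{The set $E$.} Here $\frac12r(\eta)\leq d(\xi,\eta)\leq\frac32r(\eta)$. For $\gamma\in\{0,\sigma\}$, Lemma \ref{lem:powers} gives, with constants independent of $\eps$,
\begin{align*}
\|\theta^{\gamma}\phi(\xi)\|_E^p
&\asymp\int_Z|\phi(\xi)|^p\,r(\xi)^{\gamma p}
\Big(\int_{\{r>r(\xi)/\eps\}}r^{-D-(s+\gamma)p}\dd\nu\Big)\dd\nu(\xi)
\prec\eps^{(s+\gamma)p}H^p,\\
\|\theta^{-\gamma}\phi(\eta)\|_E^p
&\asymp\int_Z|\phi(\eta)|^p\,r(\eta)^{\gamma p-D-sp}
\Big(\int_{\{r<\eps r(\eta)\}}r^{-\gamma p}\dd\nu\Big)\dd\nu(\eta)
\asymp\eps^{D-\gamma p}H^p.
\end{align*}
For $\gamma=0$, the second inequality in \eqref{eq:out} reverses the first line up to the term $\nL{\phi}^p$. Since $s+\sigma=D/p$, we obtain in particular
\begin{align*}
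\|\phi(\xi)\|_E+\nL{\phi}&\succ\eps^sH, & \|\phi(\eta)\|_E&\prec\eps^{D/p}H,\\
\|\theta^{-w}\phi(\eta)\|_E&\succ\eps^sH, & \|\theta^{w}\phi(\xi)\|_E&\prec\eps^{D/p}H.
\end{align*}
By Minkowski's inequality, both $\|F\|_E+\nL{\phi}$ and $\|G\|_E$ are at least $(C^{-1}\eps^s-C\eps^{D/p})H$. As $s<D/p$, we can now fix $\eps$, independently of $a$, $t$ and $\phi$, so that this coefficient is positive. Conversely, the four terms of $F$ and $G$ have norms $\prec H$ on $E$, and $\nL{\phi}\leq(\diam Z)^sH$. Thus $\|F\|_E+\nL{\phi}\asymp H\asymp\|G\|_E$, and so
\begin{equation}\label{eq:far}
\nW{\phi}\asymp H+\|F\|_N,\qquad[\Omega\phi]_a\asymp H+\|G\|_N.
\end{equation}

\smallskip
\emph{The set $N$.} We have $G-F=(\theta^w-1)\phi(\xi)-(\theta^{-w}-1)\phi(\eta)$, and the flip shows that these two terms have equal norms on $N$. The triangle inequality gives $|\theta-1|\leq d(\xi,\eta)/r(\eta)$. On $[\eps,\eps^{-1}]$ the function $x\mapsto x^{-w}$ has modulus $\prec1$, and its derivative has modulus $\prec T$. Hence on $N$
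\begin{equation}\label{eq:mvt}
|\theta^{-w}-1|\prec\min\big(1,d(\xi,\eta)/R\big),\qquad\text{where }R=r(\eta)/T.
\end{equation}
Apply \eqref{eq:in} with $\alpha=(1-s)p$ where $d(\xi,\eta)<2R$, and \eqref{eq:out} with $\alpha=sp$ where $d(\xi,\eta)>R$. This gives
\[
\int_Z\frac{\min(1,d(\xi,\eta)/R)^p}{d^{D+sp}(\xi,\eta)}\dd\nu(\xi)\prec R^{-sp}=T^{sp}\,r(\eta)^{-sp}.
\]
Multiplying by $|\phi(\eta)|^p$ and integrating, we get $\|G-F\|_N\prec T^sH$. Together with \eqref{eq:far}, this proves all four inequalities.
\end{proof}

\section{The Cayley transform: Proof of Theorem \ref{thm:Cayley}}\label{sect:Cayley}

By Proposition \ref{prop:main}, every bounded measurable $\phi$ satisfies
\begin{equation}\label{eq:equiv}
[\Omega\phi]_a\prec T^s\nW{\phi},\qquad\nW{\phi}\prec T^s[\Omega\phi]_a.
\end{equation}
Let $\mathcal{B}$ be the space of bounded measurable functions that vanish near $a$. Multiplication by $r^{2w}$ is a bijection of $\mathcal{B}$. By \eqref{eq:equiv} it restricts to an isomorphism, with the required bounds, from
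\[
\mathcal{D}=\mathcal{B}\cap W^{s,p}(Z)\qquad\text{onto}\qquad
\mathcal{D}_a=\{\psi\in\mathcal{B}:[\psi]_a<\infty\}.
\]

The first limit in \eqref{eq:trunc} shows that $\mathcal{D}_a$ is dense in $\dot W^{s,p}(Z_a)$, and that bounded functions are dense in $W^{s,p}(Z)$. To see that $\mathcal{D}$ is dense in $W^{s,p}(Z)$, take a bounded $\phi\in W^{s,p}(Z)$ and put $u_\lambda=r^{-2w}P_\lambda(\Omega\phi)$. Then $|u_\lambda|\leq|\phi|$. Moreover $u_\lambda=\phi$ near $a$, because $\Omega\phi$ tends to $0$ at $a$. As $[\Omega\phi]_a<\infty$, \eqref{eq:equiv} and the second limit in \eqref{eq:trunc} give
\[
\nW{u_\lambda}\prec T^s[P_\lambda(\Omega\phi)]_a\xrightarrow{\lambda\to0}0.
\]
So the functions $\phi-u_\lambda$ lie in $\mathcal{D}$ and converge to $\phi$.

Therefore $\Omega|_{\mathcal{D}}$ extends to an isomorphism $W^{s,p}(Z)\to\dot W^{s,p}(Z_a)$ with the same bounds. It remains to identify the extension. Given $\phi\in W^{s,p}(Z)$, choose $\phi_n\in\mathcal{D}$ converging to $\phi$ in norm and almost everywhere. Then $\Omega\phi_n\to r^{2w}\phi$ almost everywhere, and by Fatou's lemma
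\[
[\Omega\phi_n-r^{2w}\phi]_a\leq\liminf_m\,[\Omega\phi_n-\Omega\phi_m]_a\xrightarrow{n\to\infty}0.
\]
Thus the extension is multiplication by $r^{2w}$, and its inverse is multiplication by $r^{-2w}$.\qed

\section{Representations: Proof of Theorem \ref{thm:reps}}\label{sect:representations}

We use the following standard facts \cite[Lemmas 6--8]{Nic13}. Each $g\in\Mob(Z)$ has a continuous metric derivative $|g'|:Z\to(0,\infty)$ such that, for the Hausdorff $D$-measure $\nu$,
\[
d^2(g\xi,g\eta)=|g'|(\xi)\,|g'|(\eta)\,d^2(\xi,\eta),\qquad
\mathrm{d}\nu(g\xi)=|g'|^D(\xi)\dd\nu(\xi).
\]
The first identity implies the chain rule. So $\pi_{s+it}=\pi^{(p)}_{s+it}$ is a representation on classes of measurable functions, and it preserves boundedness.

Fix $a\in Z$ and $g\in\Mob(Z)$, and put $h=g^{-1}$, $b=ga$ and $\kappa=|h'|(b)$. From $d^2(a,h\xi)=\kappa\,|h'|(\xi)\,d^2(b,\xi)$ we obtain
\begin{gather*}
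d_a(h\xi,h\eta)=\kappa^{-1}d_b(\xi,\eta),\qquad
\mathrm{d}\nu_a(h\xi)=\kappa^{-D}\dd\nu_b(\xi),\\
\Omega_{s+it,p}(b)\,\pi_{s+it}(g)\phi=\kappa^{-w}\,(\Omega_{s+it,p}(a)\phi)\circ h.
\end{gather*}
The first line gives $[\psi\circ h]_b=\kappa^{\sigma}[\psi]_a$ for all measurable $\psi$. Hence
\begin{equation}\label{eq:isometry}
[\Omega_{s+it,p}(b)\,\pi_{s+it}(g)\phi]_b=[\Omega_{s+it,p}(a)\phi]_a.
\end{equation}

Let $\phi$ be bounded. The modulus of $\pi_{s+it}(g)\phi$ does not depend on $t$. So \eqref{eq:backward}, \eqref{eq:isometry} and \eqref{eq:equiv}, all at $t=0$, give
\[
H_b(\pi_{s+it}(g)\phi)=H_b(\pi_s(g)\phi)\prec[\Omega_{s,p}(a)\phi]_a\prec\nW{\phi}.
\]
The same three formulas for general $t$ now give
\[
\nW{\pi_{s+it}(g)\phi}\prec[\Omega_{s+it,p}(a)\phi]_a+T^sH_b(\pi_{s+it}(g)\phi)\prec T^s\nW{\phi}.
\]
For arbitrary $\phi\in W^{s,p}(Z)$, apply this to $P_n\phi$ and let $n\to\infty$, using Fatou's lemma.\qed

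\section{Dependence on $t$: Proof of Theorem \ref{thm:sharp}}\label{sect:sharp}

Only the lower bounds remain. For $|t|\leq3$ they follow from Theorem \ref{thm:Cayley} and $\|\Omega\|\|\Omega^{-1}\|\geq1$, and by taking $g$ to be the identity. So let $|t|\geq3$.

Suppose that $Z$ is geodesic. We have
\[
\Omega_{s+it,p}(a)\one=\Omega_{s,p}(a)\,r^{-2it},\qquad
\Omega_{s+it,p}(a)^{-1}\,\Omega_{s,p}(a)\one=r^{2it}.
\]
By Theorem \ref{thm:Cayley} at $t=0$, it follows that $\|\Omega_{s+it,p}(a)^{\pm1}\|\succ[r^{2it}]=[r^{-2it}]$.

Given $\eta\in Z_a$, put $\delta=r(\eta)/(4|t|)$. Let $\eta'$ be the point at distance $2\delta$ from $\eta$ on a geodesic from $\eta$ to $a$. Every $\xi\in B(\eta',\delta)$ satisfies $d(\xi,\eta)<3\delta$ and $\delta<r(\eta)-r(\xi)<3\delta$. Thus $\theta=r(\xi)/r(\eta)$ satisfies
\[
\frac1{4|t|}<1-\theta<\frac3{4|t|}\leq\frac14.
\]
Since $1-\theta\leq\log(1/\theta)\leq(1-\theta)/\theta$, we get $\frac12<2|t|\log(1/\theta)<2$. Hence $|r^{2it}(\xi)-r^{2it}(\eta)|=|\theta^{2it}-1|\geq2\sin\frac14$, and
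\[
\int_{B(\eta',\delta)}\frac{|r^{2it}(\xi)-r^{2it}(\eta)|^p}{d^{D+sp}(\xi,\eta)}\dd\nu(\xi)\succ\delta^{-sp}\succ|t|^{sp}.
\]
Integrating in $\eta$ gives $[r^{2it}]\succ|t|^s$, which proves the first claim.

Now let $Z=[0,1]$, so that $D=1$, and define $g\in\Mob(Z)$ by $g^{-1}(x)=2x/(1+x)$. The function $f=\pi_{s+it}(g)\one$ is $f(x)=2^w(1+x)^{-2w}$. It has modulus at least $2^{-\sigma}$, and its argument is $2t\log(1+x)$ plus a constant. If $1\leq|t|\,|x-y|\leq\frac32$, the arguments at $x$ and $y$ differ by an amount in $[1,3]$, so $|f(x)-f(y)|\succ1$. These pairs form a set of measure $\asymp|t|^{-1}$, on which $|x-y|^{-1-sp}\asymp|t|^{1+sp}$. Therefore $[f]\succ|t|^s$.\qed

\begin{rem}\label{rem:ultra}
If $d$ is an ultrametric, as on the boundary of a tree, then $\theta=1$ whenever $d(\xi,\eta)<r(\eta)$. So \eqref{eq:mvt} holds with $R=r(\eta)$, and the proofs above give Theorems \ref{thm:Cayley} and \ref{thm:reps} with bounds independent of $t$.
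\end{rem}

\end{document}
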